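\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}\newcommand{\EE}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\AAA}{\mathbb A}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\sH}{\mathsf H}\newcommand{\sV}{\mathsf V}\newcommand{\bb}{\mathsf b}
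\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\vol}{vol}

\title[2-Selmer groups over multiquadratic extensions]{Optimal Bounds and Typical Values for 2-Selmer Groups over Multiquadratic Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K$ be a multiquadratic field of degree $2^r$. Paterson showed that the average dimension of $\Sel_2(E/K)$, over all elliptic curves $E/\QQ$ ordered by height, lies essentially between $1$ and $2^r-1$ times the average genus theory invariant. We replace these constants by $\binom{r-1}{\lfloor r/2\rfloor}$ and $2^{r-1}$, and show that both are optimal. We then determine the average up to $o(1)$, at every large height, for almost all $K$ of each degree. The Selmer dimension is an explicit sum of local terms plus a remainder, which is almost always zero when $r$ is odd and follows a Poonen--Rains law when $r$ is even.
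\end{abstract}
\maketitle

\section{Introduction}

This article concerns the size of $\Sel_2(E/K)$, where $K$ is a multiquadratic field and $E$ runs over the elliptic curves defined over $\QQ$. Write $\EE_X$ and $\PP_X$ for the mean and the proportion over the set $\cE(X)$ of such curves of na\"ive height at most $X$. We study
\[A(K;X):=\EE_X\dim\Sel_2(E/K),\]
and its lower and upper limits $A^-(K)$ and $A^+(K)$ as $X\to\infty$.

Over $\QQ$, the group $\Sel_2(E/\QQ)$ has average size $3$ by Bhargava--Shankar \cite{BS}, and second moment at most $15$ by Bhargava--Shankar--Swaminathan \cite{BSS}. Its distribution is predicted by Poonen--Rains \cite{PR}. Over extensions, Paterson \cite{P1} bounded $A^+(K)$ for Galois $K/\QQ$ of $2$-power degree. For multiquadratic $K$ he then gave upper and lower bounds in terms of a genus theory invariant \cite{P2,P3}, which for quadratic fields goes back to Kramer \cite{Kr}. Those bounds nearly agree for many quadratic fields, but in general they differ by a factor of $[K:\QQ]-1$. We find the optimal bounds, and the value taken for a typical field.

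\subsection{Main Results}
Throughout, $[K:\QQ]=2^r$ with $r\ge1$, and $\omega$ is the number of primes ramified in $K$. We put $k:=\lfloor r/2\rfloor$ and $b_r:=\binom{r-1}{k}$.

\begin{definition}\label{def:inv}
For a place $v$ of $\QQ$, a place $w\mid v$ of $K$, and an elliptic curve $E/\QQ_v$, let
\[g_v(E):=\dim E(\QQ_v)/\bigl(N_{K_w/\QQ_v}E(K_w)+2E(\QQ_v)\bigr).\]
Let $\gamma_v(E):=b_r\,g_v(E)$, unless $v=2$ and $[K_w:\QQ_2]=8$. In that case $\gamma_v(E)$ is the integer of Definition \ref{def:sub}, which is at least $g_v(E)$ and is $O_r(1)$. For $E/\QQ$ put $g:=\sum_vg_v$ and $\gamma:=\sum_v\gamma_v$. With the local probability measures $\mu_v$ of \S\ref{ss:not}, put
\[\cG(K):=\sum_v\int g_v\,d\mu_v,\qquad \Gamma(K):=\sum_v\int\gamma_v\,d\mu_v.\]
\end{definition}

Thus $g$ is the genus theory invariant. We have $\Gamma(K)\geq\cG(K)$, and
\begin{equation}\label{eq:size}
\cG(K)=\tfrac56\,\omega+O(\log\log(\omega+3)),\qquad\Gamma(K)=b_r\,\cG(K)+O_r(1).
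\end{equation}
The main theorem of \cite{P2} is
\[\cG(K)\le A^-(K)\le A^+(K)\le(2^r-1)\,\cG(K)+O_r\bigl((23/24)^\omega\bigr),\]
with the terms of $\cG(K)$ at $2$ and $3$ omitted on the left and replaced by upper bounds on the right. Our first result is the following.

\begin{theorem}\label{thm:all}
For every multiquadratic field $K$ of degree $2^r$,
\[\Gamma(K)\le A^-(K)\le A^+(K)\le 2^{r-1}\,\cG(K)+7\cdot2^r\,(4/5)^{\omega}.\]
For every real $\alpha\in[b_r,2^{r-1}]$ there is a sequence of such fields, with $\omega\to\infty$, along which both $A^-(K)/\cG(K)$ and $A^+(K)/\cG(K)$ tend to $\alpha$.
\end{theorem}

The ratio of the two constants is now of order $\sqrt r$, and neither constant can be improved. Our second result shows that the lower one is typical, and identifies the next term. Put
\[s(E):=\dim\Sel_2(E/K)-\gamma(E),\qquad \pi(n):=\prod_{i\ge0}(1+2^{-i})^{-1}\prod_{i=1}^n\frac{2}{2^i-1}\quad(n\geq0),\]
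so that $\pi$ is the Poonen--Rains law.

\begin{definition}\label{def:law}
For odd $r$, let $\pi_K$ be the point mass at $0$. For even $r$, let $\pi_K(n):=(1+(-1)^n\varepsilon(K))\,\pi(n)$, where $\varepsilon(K):=0$ if $r$ is a power of $2$, and $\varepsilon(K):=\int(-1)^{\gamma_2}d\mu_2$ otherwise. Let $c(K)$ be the mean of $\pi_K$.
\end{definition}

We always have $c(K)<1.33$, and
\[c(K)=\begin{cases}0&\text{if $r$ is odd,}\\
\sum_{i\ge0}(1+2^i)^{-1}\approx1.2645&\text{if $r=2,4,8,16,\dots$,}\\
2\sum_{n\text{ even}}n\,\pi(n)\approx1.2039&\text{for other $r$, if $[K_w:\QQ_2]\neq8$ for $w\mid2$.}\end{cases}\]
Let $\cF_r(Y)$ be the set of multiquadratic fields of degree $2^r$ with $|\Delta_K|\le Y$.

\begin{theorem}\label{thm:typ}
For all $r\ge1$ and $\epsilon>0$,
\[\lim_{Y\to\infty}\limsup_{X\to\infty}\frac{\#\{K\in\cF_r(Y):|A(K;X)-\Gamma(K)-c(K)|>\epsilon\}}{\#\cF_r(Y)}=0.\]
For each $n\geq0$, the same holds for the condition $|\PP_X(s=n)-\pi_K(n)|>\epsilon$.
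\end{theorem}

\begin{corollary}\label{cor:typ}
Let $r\geq1$ and $\epsilon>0$. For $100\%$ of multiquadratic fields of degree $2^r$, ordered by discriminant,
\[\Gamma(K)\le A^-(K)\le\Gamma(K)+c(K)+\epsilon,\qquad A^+(K)\ge\Gamma(K)+c(K)-\epsilon.\]
\end{corollary}

So $A^-(K)\sim\frac56b_r\omega$ for almost all $K$. When $r$ is odd, $A^-(K)=\Gamma(K)+o(1)$ for almost all $K$.

\begin{rem}
We do not prove that $A(K;X)$ converges, and the exceptional fields in Theorem \ref{thm:typ} may depend on $X$. For $r\ge2$ we therefore do not determine $A^+(K)$ for a typical field. For almost every $K$ for which the limit exists, it is $\Gamma(K)+c(K)+o(1)$.
\end{rem}

\subsection{The Augmentation Filtration}
We regard $\Sel_2(E/K)$ as a Selmer group over $\QQ$ with coefficients in $E[2]\otimes\FF_2[\Gal(K/\QQ)]$. The Greenberg--Wiles formula attaches a local lower bound to each ideal of the group ring. The invariant $\gamma$ comes from the middle power of the augmentation ideal. Koymans--Smith \cite{KS} formulate the principle that the best bound of this kind should be nearly sharp, and prove it for families with a constant Galois module. Our module varies with both $E$ and $K$. For related bounds on class groups see \cite{KP,Liu}, and for twist families over a quadratic field see \cite{MP}.

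The graded pieces of the filtration are sums of many copies of $E[2]$, so a direct count would need high moments of Selmer groups. We instead vary the ramified primes, using product sets of primes as in Smith \cite{Sm} and adding one prime at a time as in Klagsbrun--Mazur--Rubin \cite{KMR}. A first moment, together with the duality argument of the large sieve, randomises the primes at which $E$ has exactly one local point of order $2$. These carry three fifths of the genus theory invariant. This suffices because it is more than half.

\subsection{Outline}
Section \ref{sec:red} reduces the problem to the graded pieces. Section \ref{sec:count} proves the counting results, and Section \ref{sec:loc} computes the local conditions. Theorem \ref{thm:all} is proved in Section \ref{sec:all}, and Theorem \ref{thm:typ} in Section \ref{sec:typ}.

\subsection{Notation and Conventions}\label{ss:not}
Dimensions and tensor products are over $\FF_2$. Implied constants may depend on $r$.

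The set $\cE(X)$ consists of the curves $y^2=x^3+Ax+B$ with $A,B\in\ZZ$ and $\Delta_E:=4A^3+27B^2\ne0$, such that no prime has $\ell^4\mid A$ and $\ell^6\mid B$, and $\max(4|A|^3,27B^2)\le X$. Let $\cE_\ell\subset\ZZ_\ell^2$ be the set of pairs with $\Delta_E\neq0$ that are minimal at $\ell$. Let $\cE_\infty\subset\RR^2$ be the set of pairs with $\Delta_E\ne0$ and height at most $1$. Write $\mu_v$ for the normalised Haar measure on $\cE_v$. A global curve is mapped to $\cE_\infty$ by $(A,B)\mapsto(AX^{-1/3},BX^{-1/2})$. It is standard that $\#\cE(X)\sim X^{5/6}\prod_v\vol(\cE_v)$, that $\cE(X)$ equidistributes in any finite product of the $\cE_v$, and that $E(\QQ)[2]=0$ for $100\%$ of $E$.

Put $M:=E[2]$, with Weil pairing $e$, and $H_v:=H^1(\QQ_v,M)$. Let $\cK_v\subset H_v$ be the Kummer image and $t_v:=\dim E(\QQ_v)[2]$. Then $\dim\cK_v=t_v+\epsilon_v$, where $\epsilon_2=1$, $\epsilon_\infty=-1$, and $\epsilon_v=0$ otherwise. By \cite[\S4]{PR}, the theta group of $E$ gives quadratic forms $q_v:H_v\to\FF_2$ whose bilinear forms are the Tate pairings. The space $\cK_v$ is maximal isotropic, and $\sum_vq_v$ vanishes on global classes. For a finite set $S$ of places, $\Sel^S(E)$ denotes the group of classes in $H^1(\QQ,M)$ lying in $\cK_v$ for all $v\notin S$. By Poitou--Tate duality its image in $\bigoplus_{v\in S}H_v$ is maximal isotropic.

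\section{Reduction to Graded Pieces}\label{sec:red}

Let $G=\Gal(K/\QQ)$ and $R=\FF_2[G]$, with augmentation ideal $I$. Given a basis $\sigma_1,\dots,\sigma_r$ of $G$, put $x_i=1+\sigma_i$ and $x_T=\prod_{i\in T}x_i$. Then $x_i^2=0$, the $x_T$ with $\#T\ge j$ form a basis of $I^j$, and $\Lambda^j:=I^j/I^{j+1}$ is the $j$th exterior power of $G$. We set $\Lambda^{r/2}=0$ when $r$ is odd.

Let $\bb(x,y)$ be the coefficient of the identity in $xy$. This is a perfect, symmetric, $G$-invariant pairing on $R$. The orthogonal complement $J^\perp$ of an ideal is its annihilator, and $(I^j)^\perp=I^{r+1-j}$.

Shapiro's lemma identifies $H^1(\QQ_v,M\otimes R)$ with $\bigoplus_{w\mid v}H^1(K_w,M)$. Let $\cL_v$ be the sum of the Kummer images. It is stable under multiplication by $R$, and is self-dual for the Tate pairing attached to $e\otimes\bb$.

\begin{definition}\label{def:sub}
Let $N=J/J'$, for ideals $J'\subset J$. Take the preimage of $\cL_v$ in $H^1(\QQ_v,M\otimes J)$, and let $\cL_v(N)$ be its image in $H^1(\QQ_v,M\otimes N)$. Let $\Sel(N)\subset H^1(\QQ,M\otimes N)$ be the resulting Selmer group, and put
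\[\chi_v(N):=\dim\cL_v(N)-\dim H^0(\QQ_v,M\otimes N)-\epsilon_v\dim N,\qquad\chi:=\sum_v\chi_v.\]
Finally put $N^*:=J'^\perp/J^\perp$, $\cC_v:=\cL_v(R/I)$, and $\gamma_v:=\chi_v(I^{k+1})$.
\end{definition}

Thus $\Sel(R)=\Sel_2(E/K)$. The augmentation induces corestriction, so $\cC_v\subset\cK_v$ is the image of the local norms and $g_v=\dim\cK_v/\cC_v$. Lemma \ref{lem:gamma} will show that $\gamma_v$ agrees with Definition \ref{def:inv}.

\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item The orthogonal complement of $\cL_v(N)$ is $\cL_v(N^*)$.
\item If $G$ acts trivially on $N$, then $\cC_v\otimes N\subset\cL_v(N)\subset\cC_v^\perp\otimes N$.
\item The function $\chi_v$ is additive along chains of ideals. Moreover $\chi_v(N^*)=-\chi_v(N)$, $|\chi_v(N)|\le g_v\dim N$, and $\chi_v(I)=\chi_v(I^r)=g_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
The exact sequence $0\to J\to R\oplus N\to R/J'\to0$ shows that $\cL_v(N)$ is also the preimage of the image of $\cL_v$ in $H^1(\QQ_v,M\otimes R/J')$. Duality exchanges the two descriptions, giving (1).

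In (2), multiplication by $x\in J$ induces a map $R/I\to N$ respecting the local conditions. This gives the first inclusion, and the second follows from (1).

Let $N'=J'/J''$, $N=J/J''$ and $N''=J/J'$. By the two descriptions, $\cL_v(N')$ is the preimage of $\cL_v(N)$ and $\cL_v(N'')$ is its image. The long exact sequence in cohomology now gives additivity. If the action on $N$ is trivial then $\chi_v(N)=\dim\cL_v(N)-\frac12\dim(H_v\otimes N)$. So the next two claims follow from (1), (2) and additivity. Finally $\chi_v(R)=0$ and $\chi_v(R/I)=-g_v$, and $I^r=(R/I)^*$.
\end{proof}

\begin{proposition}\label{prop:red}
\begin{enumerate}
\item If $N_1,N_2,\dots$ are the successive quotients of a chain of ideals from $0$ to $R$, then $\dim\Sel_2(E/K)\le\sum_i\dim\Sel(N_i)$. In particular $\dim\Sel_2(E/K)\le2^r(g+\dim\Sel_2(E/\QQ))$.
\item If $E(\QQ)[2]=0$, then $\dim\Sel_2(E/K)\ge\chi(J)$ for every ideal $J$.
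\item If $E(\QQ)[2]=0$ and $\Sel(\Lambda^j)=0$ for all $j<r/2$, then $s(E)=\dim\Sel(\Lambda^{r/2})$.
\end{enumerate}
\end{proposition}
\begin{proof}
With $N',N,N''$ as above, $\Sel(N')\to\Sel(N)\to\Sel(N'')$ is exact. This gives (1), the last assertion coming from a complete chain and Lemma \ref{lem:formal}(2).

If $E(\QQ)[2]=0$ then $H^0(\QQ,M\otimes N)=0$ for all $N$. So $\Sel(N')\to\Sel(N)$ is injective, and the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} reads
\[\dim\Sel(N)-\dim\Sel(N^*)=\chi(N).\]
This gives (2). For (3), let $l=r-k$. The hypothesis gives $\Sel(R/I^l)=0$, so $\Sel(R)=\Sel(I^l)$ and $\Sel(R/I^{k+1})=\Sel(\Lambda^{r/2})$. Apply the formula to $I^l$, whose dual is $R/I^{k+1}$. We have $\chi(I^l)=\gamma$ because $\Lambda^{r/2}$ is self-dual.
\end{proof}

\section{Counting with Arbitrary Local Conditions}\label{sec:count}

\subsection{Preliminaries}
Let $f=x^3+Ax+B$ and $L=F[\theta]=F[x]/(f)$, for a field $F$ of characteristic $0$. Recall that $H^1(F,M)$ is the group of $\delta\in L^\times/L^{\times2}$ of square norm, and that the Kummer map sends $(x_0,y_0)$ with $y_0\ne0$ to $x_0-\theta$.

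By Krasner's lemma, the modules $M$ of nearby curves in $\cE_v$ are identified. So are their Kummer images over a fixed $K_w$. Indeed, the Kummer image is generated by finitely many classes $x_0-\theta$, each of which persists under a small perturbation, and its order depends only on $M$. So all the subspaces of Section \ref{sec:red} are locally constant on $\cE_v$.

By \cite{BS} we have $\EE_X\#\Sel_2(E/\QQ)\ll1$, and in particular
\begin{equation}\label{eq:BS}
\EE_X\bigl(\dim\Sel_2(E/\QQ)\bigr)^2\ll1.
\end{equation}
For $\lambda\ge5$, let $\nu_\lambda(E)$ be the number of primes $\ell>\lambda$ with $\ell^2\mid\Delta_E$. Then
\begin{equation}\label{eq:tail}
\limsup_{X\to\infty}\EE_X\nu_\lambda\ll\sum_{\ell>\lambda}\ell^{-2}\ll\frac1{\lambda\log\lambda}.
\end{equation}
Indeed, only primes $\ell\ll X^{1/2}$ occur. If $\ell\nmid A$ then $B$ lies in at most two classes modulo $\ell^2$, and if $\ell\mid A$ then $\ell\mid B$. So $\ell$ occurs for $O(X^{5/6}\ell^{-2}+X^{1/2}\ell^{-1}+X^{1/3})$ curves, and we sum over $\ell$.

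\subsection{The First Moment}
We need a form of the Bhargava--Shankar count that allows classes on which $q_v$ does not vanish. Such classes are not represented by binary quartic forms. We use the orthogonal groups of \cite{BG,BHS}, in the adelic form explained in \cite{Po}. A version for binary quartic forms is in \cite{P3}.

Let $S\supset\{2,3,\infty\}$ be finite. Let $\Phi\ge0$ be a bounded, locally constant function of tuples $(E_v,\xi_v)_{v\in S}$, with $E_v\in\cE_v$ and $\xi_v\in H_v$. Put
\[N_\Phi(E):=\sum_{0\ne\xi\in\Sel^S(E)}\Phi(E,\xi),\qquad\langle\Phi\rangle:=\int\frac{\sum_{(\xi_v)}\Phi}{\prod_{v\in S}\#\cK_v}\prod_{v\in S}d\mu_v.\]

\begin{theorem}\label{thm:first}
We have $\limsup_{X\to\infty}\EE_X\log_2(1+N_\Phi)\le4\langle\Phi\rangle$.
\end{theorem}
\begin{proof}
We have $\log_2(1+N_\Phi)\le\dim\Sel_2(E/\QQ)+O_{S,\Phi}(1)$, so \eqref{eq:BS} lets us discard sets of curves of arbitrarily small density. We may therefore keep only curves with $E(\QQ)[2]=0$. We may also multiply $\Phi$ by a continuous cutoff with values in $[0,1]$ and compact support in $\prod_{v\in S}\cE_v$. It then suffices to bound the upper limit of $\EE_XN_\Phi$ by $2.2\langle\Phi\rangle$, as $2.2<4\log2$.

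\emph{Orbits.} Attach to $\delta$ the form $\beta_\delta(u,u')=\Tr\bigl(uu'/\delta f'(\theta)\bigr)$ on $L$. It has determinant $-1$ modulo squares, and $\theta$ is self-adjoint. Conversely, every ternary space of determinant $-1$ with a self-adjoint operator of characteristic polynomial $f$ arises from a unique class $\delta$. Given such a space $\beta$, let $\sH=\mathrm{SO}(\beta)$ and let $\sV$ be the five-dimensional space of traceless self-adjoint operators. The $\sH(F)$-orbits in $\sV(F)$ with characteristic polynomial $f$ thus correspond to the $\delta$ with $\beta_\delta\cong\beta$. Their stabilisers are isomorphic to $E(F)[2]$.

Let $\ell\notin S$ and $\delta\in\cK_\ell$. Then $\beta_\delta$ has a self-dual $\theta$-stable lattice. For $\delta=1$ take $\ZZ_\ell[\theta]$. Otherwise, since the kernel of reduction is $2$-divisible, we may take $\delta=x_0-\theta$ with $x_0,y_0\in\ZZ_\ell$ and $y_0\neq0$. The ideal $(\delta,y_0)$ of $\ZZ_\ell[\theta]$ has index $|y_0|_\ell^{-1}$, and its square lies in $(\delta)$. Hence $\beta_\delta$ is integral on it, with determinant $-y_0^2/N\delta=-1$ up to a unit.

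So only spaces $\beta/\QQ$ that are split outside $S$ occur. By Hasse--Minkowski these are finite in number and are determined by their completions in $S$. Fix one of them, with a lattice that is self-dual outside $S$. Self-dual $\ZZ_\ell$-lattices are conjugate, so the orbit of a class in $\Sel^S(E)$ meets $\sV(\ZZ_\ell)$ for each $\ell\notin S$.

\emph{Measures.} Let $dh$ and $dT$ be invariant top forms on $\sH$ and $\sV$ that are generators over $\ZZ[1/S]$. For a local section $T(A,B)$ over $\Delta_E\neq0$, the \'etale map $(h,A,B)\mapsto hT(A,B)$ pulls $dT$ back to $\cJ\,dh\,dA\,dB$. The function $\cJ$ does not depend on the section. It is a unit on $\{\Delta_E\neq0\}$ over $\ZZ[1/S]$, and is homogeneous of weight $5-2-3=0$. So it is a constant $S$-unit, and $\prod_{v\in S}|\cJ|_v=1$.

Put $\QQ_S=\prod_{v\in S}\QQ_v$. The action of $\sH(\QQ_S)$ on the locus $\Delta_E\ne0$ is proper. So there is a continuous, compactly supported $\varphi_S\ge0$ on $\sV(\QQ_S)$ whose orbital integrals are the values of $\Phi$. For $\ell\notin S$ let $\varphi_\ell$ be the indicator function of $\sV(\ZZ_\ell)$ divided by $\vol\sH(\ZZ_\ell)=1-\ell^{-2}$. Put $\varphi=\varphi_S\prod_\ell\varphi_\ell$. Change variables, and use $\prod_{v\in S}\#E(\QQ_v)[2]=\prod_{v\in S}\#\cK_v$. This gives
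\begin{equation}\label{eq:mass}
\sum_\beta\int_{\sV(\AAA)}\varphi\le\langle\Phi\rangle\prod_{v\in S}\vol(\cE_v)\prod_{\ell\notin S}(1-\ell^{-2})^{-1}.
\end{equation}

\emph{Counting.} Call $T\in\sV(\QQ)$ generic if its characteristic polynomial is irreducible and $\delta\ne1$. Generic elements have trivial stabiliser. Let $y=X^{1/6}$ act by scaling at the real place. Unfolding gives
\[\sum_EN_\Phi(E)\le\sum_\beta\int_{\sH(\AAA)/\sH(\QQ)}\ \sum_{T\text{ generic}}\varphi(y^{-1}hT)\,dh.\]
For fixed $h$, the inner sum is at most $(1+o(1))y^5\int\varphi$, by comparison with a Riemann sum.

We claim that it is $O(y^5)$ uniformly in $h$. This is clear if $\beta$ is anisotropic, since the quotient is then compact. Otherwise take a basis in which $\beta$ is antidiagonal. By reduction theory we may take $h$ to be an element of a fixed compact set times the real matrix $\mathrm{diag}(z,1,z^{-1})$, with $z\ge1$. Then $T$ lies in a fixed lattice, and its coordinates are $O(yz^i)$ for $-2\le i\le2$. The coordinate with $i=-2$ is $\beta(Tu,u)$, for an isotropic basis vector $u$. If it vanishes, then $\Tr(u^2/\delta f'(\theta))=\Tr(\theta u^2/\delta f'(\theta))=0$. This says that $u^2/\delta\in\QQ^\times$, and taking norms shows that the class $\delta$ is trivial. So generic $T$ occur only if $yz^{-2}\gg1$, and then there are $O(y^5)$ of them.

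The Tamagawa number of $\sH$ is $2$. Fatou's lemma and \eqref{eq:mass} now give
\[\limsup_{X\to\infty}\EE_XN_\Phi\le2\langle\Phi\rangle\prod_{\ell\ge5}(1-\ell^{-2})^{-1}(1-\ell^{-10})^{-1}\le2.2\langle\Phi\rangle.\qedhere\]
\end{proof}

\subsection{A Large Sieve Inequality}
Let $p\ge5$ and $\xi\in H_p$. If $p\nmid\Delta_E$, $t_p=1$ and $\xi\in\cK_p$, put $\psi_p(\xi)=1$ for $\xi=0$ and $\psi_p(\xi)=-1$ for $\xi\ne0$. In all other cases put $\psi_p(\xi)=0$.

\begin{proposition}\label{prop:sieve}
Let $S\supset\{2,3,\infty\}$ be finite, and let $P$ be a finite nonempty set of primes outside $S$. For each $E$ choose any $u(E)\in[-1,1]$ and, if $u(E)\ne0$, any nonzero $\xi_E\in\Sel^S(E)$. Then
\[\limsup_{X\to\infty}\frac1{\#P}\sum_{p\in P}\bigl|\EE_X\,u(E)\psi_p(\xi_E)\bigr|\le5\cdot8^{\#S}(\#P)^{-1/3}.\]
The choices are allowed to depend on $X$.
\end{proposition}
\begin{proof}
For signs $c=(c_p)_{p\in P}$ put $\psi_c=(\#P)^{-1}\sum_pc_p\psi_p$, and let $\eta=(\#P)^{-1/3}$. Apply Theorem \ref{thm:first} to $S\cup P$, with $\Phi=\eta^{-2}\psi_c^2$ if $\xi_p\in\cK_p$ for all $p\in P$, and $\Phi=0$ otherwise. Each $\psi_p$ has mean zero on $\cK_p$, and $\#H_v/\#\cK_v\le8$. Hence $\langle\Phi\rangle\le8^{\#S}\eta$. So the curves with a nonzero $\xi\in\Sel^S(E)$ such that $|\psi_c(\xi)|\ge\eta$ have upper density at most $4\cdot8^{\#S}\eta$. For each $X$, the quantity to be bounded equals $\EE_Xu(E)\psi_c(\xi_E)$ for one of the finitely many $c$. The result follows.
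\end{proof}

\section{Local Conditions}\label{sec:loc}

\subsection{The Invariant $\gamma_v$}
Let $D\subset G$ be the decomposition group at $v$, and $d=\dim D\le3$. Choose the basis of $G$ so that $\sigma_1,\dots,\sigma_d$ span $D$. Then
\begin{equation}\label{eq:split}
R=\bigoplus_{T\subset\{d+1,\dots,r\}}\FF_2[D]\,x_T.
\end{equation}
Since $\cL_v$ is stable under $R$, it is the direct sum of copies of the Kummer image over $K_w$, one in each summand.

\begin{lemma}\label{lem:gamma}
If $d\le2$ then $\gamma_v=b_rg_v$. If $d=3$, which forces $v=2$, then $\gamma_v\ge g_v$.
\end{lemma}
\begin{proof}
Let $I_D$ be the augmentation ideal of $\FF_2[D]$. The local statements of Section \ref{sec:red} apply to $K_w/\QQ_v$, and \eqref{eq:split} gives
\[\gamma_v=\sum_{i=1}^d\binom{r-d}{k+1-i}\chi_v(I_D^i),\qquad\chi_v(I_D)=\chi_v(I_D^d)=g_v\quad(d\geq1).\]
This proves the first claim, by Pascal's rule. Let $d=3$. The map $(a,b)\mapsto(x_1a+x_2b,\,x_3a+x_1b)$ is an isomorphism $(\Lambda^1D)^2\to(\Lambda^2D)^2$ that respects the local conditions. Hence $\chi_v(\Lambda^2D)\ge\chi_v(\Lambda^1D)=-\chi_v(\Lambda^2D)$. So $\chi_v(I_D^2)=g_v+\chi_v(\Lambda^2D)\ge g_v$, and the second claim follows.
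\end{proof}

\subsection{Ramified Primes}
For a nontrivial $\sigma\in G$, write $W_\sigma:=\sigma\wedge\Lambda^{j-1}\subset\Lambda^j$. This is zero when $j=0$.

\begin{lemma}\label{lem:ram}
Let $p\ge5$ be ramified in $K$ with inertia group $\langle\sigma\rangle$, and suppose that $p\nmid\Delta_E$.
\begin{enumerate}
\item The image of $\cL_p(\Lambda^j)$ in $(H_p/\cK_p)\otimes\Lambda^j$ lies in $(H_p/\cK_p)\otimes W_\sigma$. Its intersection with $\cK_p\otimes\Lambda^j$ lies in $\cK_p\otimes W_\sigma$. In particular $\cC_p=0$ and $g_p=t_p$.
\item If $t_p=1$, then $\cL_p(\Lambda^j)=H_p\otimes W_\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Here $\cL_p$ and $\cK_p$ are the groups of unramified classes. Put $x=1+\sigma$, so that the inertia invariants of $R$ are $xR$, and $xR\cap I^j=xI^{j-1}$. Let $c$ be a cocycle with values in $M\otimes I^j$ whose class in $M\otimes R$ is unramified. On inertia, $c$ is the coboundary $\partial u$ of some $u\in M\otimes R$. Its values there lie in $M\otimes xI^{j-1}$, which is the first assertion.

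Suppose that $c$ is also unramified in $M\otimes\Lambda^j$. Then $xu\in M\otimes I^{j+1}$, so we may choose $u\in M\otimes I^j$. Now $c-\partial u$ vanishes on inertia, and so takes values in $M\otimes xI^{j-1}$. This is the second assertion, and $j=0$ gives the last.

For (2), let $F/\QQ_p$ be the unramified quadratic extension. The image of $G_F$ in $G$ is $\langle\sigma\rangle$. By \eqref{eq:split} and (1), applied over $F$, the local condition on $\Lambda^j$ over $F$ is $H^1(F,M)\otimes W_\sigma$. Corestriction carries this into $\cL_p(\Lambda^j)$. Since $t_p=1$, the module $M$ is induced from $G_F$, so corestriction maps $H^1(F,M)$ onto $H_p$. Thus $\cL_p(\Lambda^j)\supset H_p\otimes W_\sigma$, and (1) gives equality.
\end{proof}

Counting cubics over $\FF_p$ shows that the sets of curves with $p\nmid\Delta_E$ and $t_p=1$ or $t_p=2$ have volumes
\begin{equation}\label{eq:dens}
\frac{p-1}{2p}\qquad\text{and}\qquad\frac{(p-1)(p-2)}{6p^2}
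\end{equation}
respectively. So $\int g_p\,d\mu_p=\frac56+O(1/p)$ for ramified $p$.

If $\ell\ge5$ is unramified in $K$ and $\ell^2\nmid\Delta_E$, then the N\'eron model has connected special fibre. The norm is then surjective \cite[\S4]{Ma}, so $g_\ell=0$. This proves \eqref{eq:size}. With \eqref{eq:tail} it also shows that $g$ and $\gamma$ are uniformly integrable as $X\to\infty$, and that
\begin{equation}\label{eq:means}
\EE_Xg\to\cG(K),\qquad\EE_X\gamma\to\Gamma(K).
\end{equation}

\subsection{The Middle Piece}
Let $r=2k$ and $V=\Lambda^k$. The pairing $\bb$ induces the wedge product on $V$, which is alternating and perfect. Define a quadratic form on $H_v\otimes V$ by
\[Q_v\Bigl(\sum_i\xi_i\otimes u_i\Bigr):=\sum_{i<i'}\langle\xi_i,\xi_{i'}\rangle\,\bb(u_i,u_{i'}).\]
Its bilinear form is the Tate pairing.

\begin{lemma}\label{lem:iso}
If $E/\QQ$ has $E(\QQ)[2]=0$, then $\cL_v(V)$ is maximal isotropic for $Q_v$.
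\end{lemma}
\begin{proof}
It is self-dual, so we need only show that $Q_v$ vanishes on it. Let $\Theta_E$ be the theta group of $\mathcal O(2\cdot O)$, a central extension of $M$ by $\mathbb G_m$. The norm of this line bundle to $\mathrm{Res}_{K/\QQ}E$ has a theta group $\Theta$. It is an extension of $M\otimes R$, and is the central product of copies of $\Theta_E$ indexed by $G$. Its connecting map to the Brauer group vanishes on $\cL_v$ by \cite[\S4]{PR}. Restrict $\Theta$ to $N=M\otimes I^k$.

Write $\bb=\bb_0+\bb_0^{t}$ on $V$. Let $\Theta'$ be the extension of $N$ by $\mathbb G_m$ with cocycle $(-1)^{e\otimes\bb_0}$. Its connecting map is the pullback of $Q_v$. So it suffices to show that $\Theta\cong\Theta'$.

The two have the same commutator pairing. Their difference is therefore a commutative extension, given by a class in $H^1(\QQ,\Hom(N,\mu_2))$. Let $F=K(M)$, and take $m\in M$ and $x\in I^k$. Lift $m$ to $\tilde m\in\Theta_E(F)$, with $\tilde m^2=\alpha\in F^\times$. The support of $x$ has even size $2n$, so $m\otimes x$ has a lift to $\Theta(F)$ with square $\alpha^{2n}$. After rescaling, the square is $1$. The obvious lift to $\Theta'$ also has square $1$. Since the $m\otimes x$ span $N$, the difference splits over $F$.

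The class therefore comes from $H^1(\Gal(F/\QQ),\Hom(N,\mu_2))$. This group vanishes, because $\Gal(F/\QQ)$ has a normal subgroup of order $3$ with no nonzero fixed vector.
\end{proof}

\section{Bounds for Every Field}\label{sec:all}

Let $\cD_v\subset H_v$ be locally constant subspaces with $\cC_v\subset\cD_v\subset\cC_v^\perp$, and let $\Sel_\cD$ be their Selmer group. Let $S$ consist of $\infty$, the primes ramified in $K$, and the primes up to $\lambda$. Replacing $\cD_v$ by $\cK_v$ for $v\notin S$ lowers $\dim\Sel_\cD$ by at most $2\nu_\lambda$. By \eqref{eq:tail} this is negligible on average as $\lambda\to\infty$. We use this truncation without further comment when applying Theorem \ref{thm:first}.

\begin{proof}[Proof of the inequalities in Theorem \ref{thm:all}]
The lower bound follows from Proposition \ref{prop:red}(2), with $J=I^{k+1}$, and \eqref{eq:means}.

For the upper bound, order the subsets $T\subset\{1,\dots,r\}$ by non-increasing size, in such a way that taking complements reverses the order. The initial segments of the $x_T$ span a complete chain of ideals that refines the powers of $I$. Its quotients form $2^{r-1}$ dual pairs $N,N^*$.

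For one such pair put $\cD_v=\cL_v(N)\cap\cL_v(N^*)$, so that $\cD_v^\perp=\cL_v(N)+\cL_v(N^*)$. Since $\cD_v\supset\cC_v$, the Greenberg--Wiles formula gives
\[\dim\Sel(N)+\dim\Sel(N^*)\le\dim\Sel_\cD+\dim\Sel_{\cD^\perp}\le g+2\dim\Sel_\cD.\]
We have $\cD_v\subset\cD_v^\perp$, so $\#\cD_v\le\#\cK_v$. Let $p\ge5$ be ramified, with $p\nmid\Delta_E$ and $t_p=1$. By Lemma \ref{lem:ram}(2), $\cL_p(N)$ is $0$ or $H_p$, so $\cD_p=0$. Hence \eqref{eq:dens} gives
\[\int\frac{\#\cD_p}{\#\cK_p}\,d\mu_p\le1-\frac{p-1}{4p}\le\frac45.\]
Apply Theorem \ref{thm:first} to the indicator function of $\prod_v\cD_v$. This gives $\limsup_X\EE_X\dim\Sel_\cD\le4(4/5)^{\omega-2}$. Summing over the pairs and using Proposition \ref{prop:red}(1) completes the proof.
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $K=\QQ(\sqrt{d_1},\dots,\sqrt{d_r})$, where $d_i$ is a product of $n_i\ge1$ primes. Suppose that all these primes are distinct, congruent to $1$ modulo $4$, and squares modulo one another. Put $z_T=\sum_{i\in T}n_i-\sum_{i\notin T}n_i$. Then
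\[A^\pm(K)=\frac56\sum_{T\subset\{1,\dots,r\}}\max(z_T,0)+O(\sqrt\omega).\]
\end{proposition}
\begin{proof}
Take the basis of $G$ dual to the $\sqrt{d_i}$. At $p\mid d_i$ the decomposition group is $\langle\sigma_i\rangle$. Ordering the $x_T$ by non-increasing $z_T$ gives a complete chain of ideals, with quotients $N_T$. By \eqref{eq:split}, at $p\mid d_i$ we have $\chi_p(N_T)=g_p$ if $i\in T$, and $\chi_p(N_T)=-g_p$ if not. These terms are asymptotically independent, and the remaining places contribute $O(1)$ in mean. Hence
\[\limsup_{X\to\infty}\EE_X\bigl|\chi(N_T)-\tfrac56z_T\bigr|\ll\sqrt\omega.\]
The lower bound follows from Proposition \ref{prop:red}(2), for the ideal spanned by the $x_T$ with $z_T>0$.

For the upper bound, note that
\[\dim\Sel(N_T)\le\max(\chi(N_T),0)+\log_2\bigl(1+2^{-\chi(N_T)}(\#\Sel(N_T)-1)\bigr).\]
Let $\Phi$ be $\prod_v2^{-\chi_v(N_T)}$ times the indicator function of $\prod_v\cL_v(N_T)$. Then $\langle\Phi\rangle=1$. So by Theorem \ref{thm:first} the last term contributes at most $4$ on average. Now apply Proposition \ref{prop:red}(1).
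\end{proof}

By Dirichlet's theorem, such fields exist for all $n_1,\dots,n_r$. The quantity $\sum_T\max(z_T,0)/\omega$ is a continuous function of $(n_i/\omega)_i$. It equals $2^{r-1}$ at $(1,0,\dots,0)$. At $(1/r,\dots,1/r)$ it equals
\[\sum_{j>r/2}\binom rj\frac{2j-r}r=\sum_{j>r/2}\left(\binom{r-1}{j-1}-\binom{r-1}{j}\right)=b_r.\]
With \eqref{eq:size}, this completes the proof of Theorem \ref{thm:all}.

\section{The Average for Almost Every Field}\label{sec:typ}

\subsection{Boxes of Fields}
We now fix $G=\FF_2^r$ and count surjections $\rho:G_\QQ\to G$. Each field arises from the same number of them. Let $z=2^r-1$, and let $\kappa_p$ be the quadratic character of odd prime conductor $p$.

\begin{definition}
A \emph{$\lambda$-box} is a set
\[\cB=\Bigl\{\rho_0+\sum_{i=1}^n\kappa_{p_i}\tau_i\;:\;p_i\in P_i\Bigr\}\]
with the following properties. The homomorphism $\rho_0$ is ramified at no more than $\lambda^{1/2}$ primes. The $\tau_i\in G$ are nonzero, and each nonzero element occurs between $\lambda-\lambda^{2/3}$ and $\lambda+\lambda^{2/3}$ times. The $P_i$ are disjoint finite sets of at least $\exp(\lambda^3)$ primes. These primes all exceed $\exp(\lambda^3)$ and are unramified in $\rho_0$.
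\end{definition}

\begin{lemma}\label{lem:box}
Let $\lambda=\log\log Y$. The set of surjections $\rho$ of discriminant at most $Y$ contains a disjoint union of $\lambda$-boxes whose complement has proportion $o(1)$.
\end{lemma}
\begin{proof}
Every homomorphism is uniquely $\rho_2+\sum_{p\mid m}\kappa_p\tau_p$, where $\rho_2$ has conductor dividing $8$, the integer $m$ is odd and squarefree, and each $\tau_p\neq0$. Call $\tau_p$ the colour of $p$. The discriminant of a surjection is $m^{2^{r-1}}$ times a factor depending only on $\rho_2$. So we fix $\rho_2$ and count coloured integers $m\le Y'$, where $\log Y'\asymp\log Y$.

The Selberg--Delange method \cite[Chapter II.6]{Te} gives
\[\sum_{m\le Y'}\mu^2(2m)\,y^{\omega(m)}\sim C_yY'(\log Y')^{y-1},\]
locally uniformly in $y>0$. Taking $y=z-1+u$ with $u\in[\frac12,2]$, we see that the number of primes of a given colour has generating function $O(e^{(u-1)\lambda})$. So it is within $\frac12\lambda^{2/3}$ of $\lambda$ for almost all $m$. In particular, almost all $\rho$ are surjective.

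Taking $y=z$ shows that a proportion $O(z^{\omega(d)}/d)$ of the $m$ are divisible by $d$. Let $Y_0=\exp(\lambda^4)$. The mean number of prime factors up to $Y_0$ is then $O(\log\lambda)$. The proportion of $m$ with prime factors $Y_0<p<p'\le2p$ is $O(1/\log Y_0)$.

Divide $(Y_0,\infty)$ into consecutive intervals whose endpoints have ratio $1+\lambda^{-2}$. Each contains at least $\exp(\lambda^3)$ primes, by the prime number theorem with its classical error term. Group the $m$ by their coloured primes up to $Y_0$, and by the colours and intervals of their other primes. By the above, almost all $m$ lie in a group that is a $\lambda$-box. Two members of a box have ratio $1+O(1/\lambda)$, so the boxes that cross $Y'$ account for a proportion $o(1)$.
\end{proof}

Fix a $\lambda$-box $\cB$, and identify its elements with fields. From now on $\lambda$ is large, and all estimates are uniform in $\cB$. Let $S_1$ consist of $\infty$, the primes up to $\lambda$, and the primes ramified in $\rho_0$. Thus $\#S_1=o(\lambda)$.

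\begin{definition}
A pair $(E,K)$, with $K\in\cB$, is \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] $E(\QQ)[2]=0$ and $\nu_\lambda(E)=0$.
\item[(G2)] The map $\Sel_2(E/\QQ)\to\bigoplus_{v\in S_1}\cK_v$ is injective.
\item[(G3)] No $p_i$ divides $\Delta_E$. For each $\sigma\ne0$, the numbers of $i$ with $\tau_i=\sigma$ and $t_{p_i}=1$, respectively $t_{p_i}=2$, are within $2\lambda^{2/3}$ of $\lambda/2$, respectively $\lambda/6$.
\end{enumerate}
\end{definition}

For each $K\in\cB$ we have
\begin{equation}\label{eq:bad}
\limsup_{X\to\infty}\PP_X\bigl((E,K)\text{ is not good}\bigr)\ll\frac1{\lambda\log\lambda}.
\end{equation}
For (G1) this is \eqref{eq:tail}. For (G2), apply Theorem \ref{thm:first} to the indicator function of $0\in\prod_{v\in S_1}H_v$. By \eqref{eq:dens} it has $\langle\Phi\rangle\le(4/5)^{\#S_1-3}$, and $\#S_1\gg\lambda/\log\lambda$. For (G3), use \eqref{eq:dens} and Hoeffding's inequality.

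\subsection{An Alternating Form}
Let $(E,K)$ be good. Put
\[\cI=\{i:t_{p_i}=1\},\qquad S_0=S_1\cup\{p_i:i\notin\cI\},\qquad S=S_0\cup\{p_i:i\in\cI\}.\]
Let $H_0=\bigoplus_{v\in S_0}H_v$ and $H=\bigoplus_{v\in S}H_v$, with the quadratic form $q=\sum q_v$.

By (G2), $\Sel^{S_0}(E)$ embeds in $H_0$, as a maximal isotropic subspace $Z_0$. Choose a basis of $Z_0$ and an isotropic complement $Z_0^*$, in a way depending only on $E$ and $S_0$. For $i\in\cI$, the space $H_{p_i}$ is a hyperbolic plane. Its nonzero isotropic vectors are the generator $e_i$ of $\cK_{p_i}$ and one other vector $f_i$. Let $Z_1$ and $Z_1^*$ be the spans of the $f_i$ and of the $e_i$. Put $Z=Z_0\oplus Z_1$ and $Z^*=Z_0^*\oplus Z_1^*$. Then $H=Z\oplus Z^*$ with $q(x,y)=y(x)$. By (G3),
\begin{equation}\label{eq:n01}
n_0:=\dim Z_0=\tfrac13z\lambda+o(\lambda),\qquad n_1:=\dim Z_1=\tfrac12z\lambda+o(\lambda).
\end{equation}

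The group $\Sel^S(E)$ embeds in $H$ as a maximal isotropic subspace. It meets $Z^*$ trivially, since an element of the intersection would lie in $Z_0\cap Z_0^*$. So it is the graph of an alternating form $a(E,K):Z\to Z^*$, which vanishes on $Z_0\times Z_0$.

For any alternating form $a$ on $Z$ that vanishes on $Z_0\times Z_0$, put
\[\Sigma^j(a):=\bigl(\mathrm{graph}(a)\otimes\Lambda^j\bigr)\cap\bigoplus_{v\in S}\cL_v(\Lambda^j).\]
Write $\EE_a$ and $\PP_a$ for the mean and probability over all such $a$. By (G1) we have $\cC_v=\cK_v$ for $v\notin S$. So Lemma \ref{lem:formal}(2) gives
\[\Sel(\Lambda^j)\cong\Sigma^j(a(E,K)).\]

\begin{proposition}\label{prop:equi}
Let $\Psi(a)$ be a fixed function of the integers $\dim\Sigma^j(a)$, with $|\Psi|\le1$. Then
\[\limsup_{X\to\infty}\frac1{\#\cB}\sum_{K\in\cB}\Bigl|\EE_X\,\mathbf 1_{\mathrm{good}}\cdot\bigl(\Psi(a(E,K))-\EE_a\Psi(a)\bigr)\Bigr|\le\exp\bigl(-\tfrac13\lambda^3+O(\lambda^2)\bigr).\]
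\end{proposition}
\begin{proof}
Use the chosen bases to regard $a$ as a matrix. By Lemma \ref{lem:ram}(2), the function $\Psi$ on such matrices is determined by $E$, the set $\cI$, the primes $p_i$ with $i\notin\cI$, and the restrictions of $\rho$ to the places of $S_0$. Expand
\[\Psi(a)-\EE_a\Psi=\sum_{\alpha\ne0}\widehat\Psi(\alpha)(-1)^{\alpha(a)},\]
where $\alpha$ runs over linear functionals and $|\widehat\Psi(\alpha)|\le1$. Split the sum according to $\cI$, $n_0$, $\alpha$, and the restrictions of $\rho$. There are $\exp(O(\lambda^2))$ cases.

Fix one case. Let $i\in\cI$ be the largest index for which $\alpha$ involves $f_i$. Let $Z_{<i}$ be the span of $Z_0$ and the $f_{i'}$ with $i'<i$. Then
\[\alpha(a)=a(x,f_i)+\alpha'(a|_{Z_{<i}\times Z_{<i}})\qquad\text{with }0\ne x\in Z_{<i}.\]
The global class with $Z$-component in $Z_{<i}$ satisfies the Kummer condition outside $S_0\cup\{p_{i'}:i'\in\cI,\ i'<i\}$. It is determined by that component and these primes, so it does not depend on $p_i$. Hence neither the $\alpha'$ term nor the nonzero class $\xi_E$ with component $x$ depends on $p_i$. Moreover, $\xi_E$ localises at $p_i$ to $a(x,f_i)e_i$.

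Now fix every prime except $p_i$. The requirement that $\rho$ has the prescribed restrictions does not involve $E$. We may therefore drop it from outside the absolute value, computing $\widehat\Psi$ from the prescribed restrictions. The only other condition on $p_i$ is that $p_i\nmid\Delta_E$ and $t_{p_i}=1$. So the term is bounded by $|\EE_Xu(E)\psi_{p_i}(\xi_E)|$, where $|u(E)|\le1$ and $u$ does not depend on $p_i$. By Proposition \ref{prop:sieve}, the mean of this over $p_i\in P_i$ has upper limit at most $\exp(O(\lambda)-\lambda^3/3)$. Sum over the cases.
\end{proof}

\subsection{Stability}
Let $V=\Lambda^j$ and $U=V\otimes\FF_2^m$, and write $W_\sigma^m=W_\sigma\otimes\FF_2^m$. For a subspace $U'\subset U$ put
\[\deg U':=\frac1z\sum_{\sigma\ne0}\dim(U'\cap W_\sigma^m).\]

\begin{lemma}\label{lem:stab}
We have $\deg U'\le\frac jr\dim U'$. If equality holds, then $U'=V\otimes C$ for a subspace $C\subset\FF_2^m$. If $j=r/2$, then a bilinear form on $V$ that vanishes on every $W_\sigma\times W_\sigma$ is a multiple of $\bb$.
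\end{lemma}
\begin{proof}
A basis $\sigma_1,\dots,\sigma_r$ of $G$ gives a monomial basis of $U$. Order this basis in any way. Then $U'$ has $\dim U'$ leading monomials, and each lies in exactly $j$ of the spaces $W_{\sigma_i}^m$. At least $\dim(U'\cap W_{\sigma_i}^m)$ of them lie in $W_{\sigma_i}^m$. Hence
\[\sum_{i=1}^r\dim(U'\cap W_{\sigma_i}^m)\le j\dim U'.\]
Averaging over all bases of $G$ gives the inequality.

Suppose that equality holds. Then, for every basis and every ordering, exactly $\dim(U'\cap W_{\sigma_i}^m)$ leading monomials lie in $W_{\sigma_i}^m$. Put the monomials of $W_{\sigma_i}^m$ first. The number of leading monomials among them is then the dimension of the coordinate projection of $U'$ to $W_{\sigma_i}^m$. So $U'$ is stable under this projection.

The projection is the action, as a derivation, of a rank one idempotent of $\End(G)$. All such idempotents occur, and they span $\End(G)$. These derivations generate the algebra $\End(V)$: products of diagonal matrix units project onto single monomials, and the other matrix units move between monomials. Hence $U'=V\otimes C$.

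For the last claim, write the form as $\bb(Tu,u')$. Since $W_\sigma^\perp=W_\sigma$, the map $T$ preserves every $W_\sigma$. Its graph in $V\otimes\FF_2^2$ then attains equality, so $T$ is a scalar.
\end{proof}

\subsection{Moments}

\begin{proposition}\label{prop:mom}
Let $(E,K)$ be good. If $j<r/2$, then $\PP_a(\Sigma^j(a)\ne0)\ll e^{-c\lambda}$ for some $c=c(r)>0$. If $j=r/2$ and $m\geq1$ is fixed, then the mean number of linearly independent $m$-tuples in $\Sigma^j(a)$ is $2^{m(m+1)/2}+o(1)$ as $\lambda\to\infty$.
\end{proposition}
\begin{proof}
Let $\cL=\bigoplus_{v\in S}\cL_v(V)$. An $m$-tuple in $\Sigma^j(a)$ is an element $(x,y)$ of $\cL^m\subset(Z\oplus Z^*)\otimes U$ with $y=ax$. Write $x=x_0+x_1$ according to $Z=Z_0\oplus Z_1$. Let $U'$ and $U''$ be the smallest subspaces of $U$ with $x\in Z\otimes U'$ and $x_1\in Z_1\otimes U''$. Then $U''\subset U'$. Denote their dimensions by $u'$ and $u''$. There are $O_m(1)$ possible pairs $(U',U'')$, and we treat each separately.

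\emph{The law of $ax$.} In a suitable basis of $U'$, the components of $x$ are $u''$ vectors that are independent modulo $Z_0$, together with $u'-u''$ independent vectors of $Z_0$. Extend these to a basis of $Z$ that contains a basis of $Z_0$. Then $ax$ is a list of $u'$ rows of the matrix of $a$. So $ax$ is uniformly distributed on a subspace of
\[(Z_0^*\otimes U'')\oplus(Z_1^*\otimes U')\]
of codimension at most $u'(u'+1)/2$. If $U'=U''$, the codimension is exactly this. The subspace then consists of those $y$ for which the components of $(x,y)$ span an isotropic subspace of $H$.

\emph{An upper bound.} It follows that the mean number of tuples of type $(U',U'')$ is $O_m(2^{d-n_0u''-n_1u'})$, where $d$ is the dimension of
\[\cL^m\cap\bigl(Z_0\otimes U'+Z_0^*\otimes U''+Z_1\otimes U''+Z_1^*\otimes U'\bigr).\]
By Lemma \ref{lem:ram}(2) and (G3), the primes $p_i$ with $i\in\cI$ contribute
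\[\tfrac12z\lambda(\deg U'+\deg U'')+o(\lambda)\]
to $d$. Let $\cM\subset H_0\otimes U'$ be the part of this space at $S_0$, and put $\cK_0=\bigoplus_{v\in S_0}\cK_v$. The places of $S_1$ affect all dimensions by $o(\lambda)$. By Lemma \ref{lem:ram}(1), the image of $\cM$ in $(H_0/\cK_0)\otimes U'$ has dimension at most $\frac13z\lambda\deg U'+o(\lambda)$.

The kernel $\cM\cap(\cK_0\otimes U')$ maps modulo $U''$ into $(Z_0\cap\cK_0)\otimes(U'/U'')$. Now $Z_0\cap\cK_0\cong\Sel_2(E/\QQ)$ has dimension $o(\lambda)$, by (G2). What remains is $\cM\cap(\cK_0\otimes U'')$. By Lemma \ref{lem:ram}(1) it has dimension at most $\frac13z\lambda\deg U''+o(\lambda)$. Using \eqref{eq:n01}, we obtain
\begin{align*}
\frac{d-n_0u''-n_1u'}{z\lambda}&\le\frac56(\deg U'+\deg U'')-\frac{u''}3-\frac{u'}2+o(1)\\
&=-\frac56\Bigl(\frac{u'}2-\deg U'\Bigr)-\frac56\Bigl(\frac{u''}2-\deg U''\Bigr)-\frac{u'-u''}{12}+o(1).
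\end{align*}
By Lemma \ref{lem:stab}, none of the three terms is positive. So the contribution is exponentially small in $\lambda$ unless $U'=U''$ and $\deg U'=u'/2$. If $j<r/2$ this forces $U'=0$, and taking $m=1$ gives the first claim. If $j=r/2$ it forces $U'=V\otimes C$, and the tuple is then independent exactly when $U'=U$.

\emph{The main term.} Let $j=r/2$ and $u=\dim U$. By self-duality, $\#\cL^m=2^{(n_0+n_1)u}$. So the mean number of tuples with $U''=U$ is $2^{u(u+1)/2}$ times the probability that a uniform $\xi\in\cL^m$ has $U''=U$ and isotropic span. The first condition fails with probability $o(1)$. Indeed, $x_1$ has about $\lambda/2$ independent uniform components in each $W_\sigma^m$, and these spaces span $U$.

The second condition says that the quadratic form $q\circ\xi$ on the dual of $U$ vanishes. We detect this with characters. They are indexed by the symmetric bilinear forms $\beta$ on $U$, through
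\[q_\beta\Bigl(\sum_i\xi_i\otimes u_i\Bigr)=\sum_iq(\xi_i)\beta(u_i,u_i)+\sum_{i<i'}\langle\xi_i,\xi_{i'}\rangle\beta(u_i,u_{i'}).\]
The main term is therefore
\[\sum_\beta\frac1{\#\cL^m}\sum_{\xi\in\cL^m}(-1)^{q_\beta(\xi)}+o(1).\]
Each inner mean is a product over the places of $S$. For $i\in\cI$ we have $q_\beta(f_i\otimes u_1+e_i\otimes u_2)=\beta(u_1,u_2)$. So the factor at $p_i$ is at most $\frac12$, unless $\beta$ vanishes on $W_{\tau_i}^m\times W_{\tau_i}^m$. By Lemma \ref{lem:stab}, only the forms $\beta=\bb\otimes\beta'$ survive, with $\beta'$ a symmetric form on $\FF_2^m$. For these, $q_\beta(\xi)$ is a sum of values of $\sum_vQ_v$ and of its bilinear form on the $m$ members of the tuple. So it vanishes on $\cL^m$, by Lemma \ref{lem:iso}. There are $2^{m(m+1)/2}$ such forms.
\end{proof}

\begin{corollary}\label{cor:law}
Let $r=2k$, and fix $\phi:\ZZ\to\RR$ with $|\phi(n)|\le1+|n|$. Uniformly in good pairs, as $\lambda\to\infty$,
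\[\EE_a\phi(\dim\Sigma^k(a))=\sum_{n\ge0}\bigl(1+(-1)^{n+\dim\Sel(\Lambda^k)}\bigr)\pi(n)\phi(n)+o(1).\]
\end{corollary}
\begin{proof}
The spaces $\mathrm{graph}(a)\otimes V$ are maximal isotropic for $\sum_vQ_v$. They are all transverse to the maximal isotropic space $Z^*\otimes V$. So they belong to the same one of the two families of such subspaces. By Lemma \ref{lem:iso}, the parity of $\dim\Sigma^k(a)$ therefore does not depend on $a$. It equals the parity of $\dim\Sel(\Lambda^k)$.

We now argue as in Heath-Brown \cite{HB}. By Proposition \ref{prop:mom} and the $q$-binomial theorem, the $m$th moment of $\#\Sigma^k(a)$ tends to $\prod_{i=1}^m(1+2^i)$. By \cite[\S2]{PR},
\[\sum_n\pi(n)t^n=\prod_{i\ge0}\frac{1+2^{-i}t}{1+2^{-i}}.\]
Taking $t=\pm2^m$ shows that the restriction of $2\pi$ to either parity class has these same moments.

It is the only law on that class that does. Indeed, the difference of two such laws on $\{n\equiv n'\bmod 2\}$ defines an entire function $\sum_i\delta_{n'+2i}t^i$. This function vanishes at every $t=4^m$, and is $O(2^{m(m+1)/2})$ on $|t|=4^m$. By Jensen's formula it is zero. So along any sequence of good pairs with fixed parity and $\lambda\to\infty$, the laws converge as claimed. The bounded moments give uniform integrability.
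\end{proof}

\subsection{Parity}

\begin{lemma}\label{lem:par}
Let $r$ be even. Then $\lim_{X\to\infty}\EE_X(-1)^s$ exists, and equals $\varepsilon(K)+o(1)$ as $\omega\to\infty$.
\end{lemma}
\begin{proof}
Suppose that $E(\QQ)[2]=0$, so that $E(K)[2]=0$. By the Cassels--Tate pairing, $\dim\Sel_2(E/K)$ has the parity of the $2^\infty$-Selmer corank. This corank is the sum of those of the twists of $E$ by the characters of $G$. Monsky's theorem \cite{Mo} identifies the parity of each of these with the root number. Hence
\[(-1)^s=\prod_v\varepsilon_v,\qquad\varepsilon_v:=(-1)^{\gamma_v}\prod_{w\mid v}w(E/K_w),\]
where $w(E/K_w)$ is the local root number. It is locally constant on $\cE_v$ by \cite[\S3]{DD}.

The root numbers above $v$ are all equal, so their product is $1$ unless $v$ has decomposition group $G$. In particular $\varepsilon_\ell=1$ if $\ell\ge5$ is unramified and $\ell^2\nmid\Delta_E$. By \eqref{eq:tail}, the limit exists and equals $\prod_v\int\varepsilon_v\,d\mu_v$.

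The integer $b_r=\frac12\binom{2k}k$ is odd exactly when $r$ is a power of $2$. In that case $\varepsilon_p=(-1)^{t_p}$ for ramified $p\geq5$ with $p\nmid\Delta_E$. Its mean is $O(1/p)$, so the product tends to $0$. Otherwise $r\ge6$, so no decomposition group is $G$. Then $\varepsilon_v=1$ for $v\ne2$ by Lemma \ref{lem:gamma}, and $\varepsilon_2=(-1)^{\gamma_2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:typ}}
Fix $\phi$ as in Corollary \ref{cor:law}. Call a function of $K\in\cB$ and $X$ \emph{negligible} if the upper limit, as $X\to\infty$, of its mean absolute value over $\cB$ tends to $0$ as $\lambda\to\infty$. We claim that
\begin{equation}\label{eq:claim}
\EE_X\phi(s)-\sum_n\pi_K(n)\phi(n)\quad\text{is negligible.}
\end{equation}

Call $(E,K)$ exceptional if it is not good, or if $\Sel(\Lambda^j)\ne0$ for some $j<r/2$. By \eqref{eq:bad} and Propositions \ref{prop:equi} and \ref{prop:mom}, the exceptional pairs have proportion $O(1/(\lambda\log\lambda))$ in $\cE(X)\times\cB$ for large $X$. Proposition \ref{prop:red}(1) gives
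\[|s|\ll\lambda+\nu_\lambda(E)+\dim\Sel_2(E/\QQ).\]
So by \eqref{eq:tail}, \eqref{eq:BS} and Cauchy--Schwarz, the exceptional pairs contribute negligibly to $\EE_X\phi(s)$.

For the other pairs, $s=\dim\Sel(\Lambda^{r/2})$ by Proposition \ref{prop:red}(3). This proves \eqref{eq:claim} for odd $r$.

For even $r$, note that $\dim\Sigma^k(a)=O(\lambda)$ for all good pairs and all $a$. Proposition \ref{prop:equi} therefore lets us replace $\phi(\dim\Sel(\Lambda^k))$ by $\EE_a\phi(\dim\Sigma^k(a))$, with negligible error. By Corollary \ref{cor:law}, up to a negligible error,
\[\EE_X\phi(s)=\sum_{n\ge0}\bigl(1+(-1)^n\EE_X(-1)^s\bigr)\pi(n)\phi(n).\]
Lemma \ref{lem:par} now gives \eqref{eq:claim}.

Take $\phi(n)=n$ and use \eqref{eq:means}, or take $\phi$ to be the indicator function of a single integer. The two assertions of the theorem follow from Markov's inequality in each box, and Lemma \ref{lem:box}. \qed

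\begin{proof}[Proof of Corollary \ref{cor:typ}]
For fixed $Y$, the exceptional set in Theorem \ref{thm:typ} takes only finitely many values as $X$ varies. One of them occurs for an unbounded set of $X$, and its proportion tends to $0$ as $Y\to\infty$. For $K$ outside it, $A(K;X)$ has a limit point within $\epsilon$ of $\Gamma(K)+c(K)$. The remaining inequality is in Theorem \ref{thm:all}.
\end{proof}

\end{document}
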